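# Constrained cluster bounds for Ising spin glasses in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a hierarchy of lower bounds on the quenched free energy of the $d$-dimensional Ising spin glass, each computed from one finite cluster in Parisi boundary fields. It includes the bounds that Baviera, Pasquini and Serva obtained by continuation in the replica number, which thus become theorems. It also has two new variational parameters: a positive replica number for the bonds between clusters, and the variance of those bonds. For Gaussian couplings these give a strictly better bound for every symmetric cluster and every temperature, zero included. The bounds are monotone under merging of cubic clusters and converge to the true free energy. On every $D$-regular graph, the free energy exceeds the Sherrington–Kirkpatrick value by at least $cD^{-5/4}$, with $c>0$ depending only on the temperature.

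## 1. Introduction

The free energy $f_{SK}$ of the Sherrington–Kirkpatrick (SK) model is given by Parisi's formula [2,3]. No formula is known for the free energy $f_d$ of the nearest-neighbour spin glass in $d\ge2$. Baviera, Pasquini and Serva [1] proposed approximations lying between the two. They cut the lattice into clusters and replaced the surroundings of each cluster by boundary fields with broken replica symmetry. They argued that the result is a lower bound on $f_d$, equal to $f_{SK}$ for one-spin clusters. Their inequality is derived for integer replica number $n>1$ and reversed on continuing to $n\to0$, so it was not proved.

The one-spin case has recently become a theorem. Aronow, Lopatto, Marinari and Parisi [4] prove that the quenched pressure is concave in the bond variances, a property that [5] attributes to Pei. Averaging over permutations of the sites and applying Guerra's bound then gives $f_d\ge f_{SK}$. Marinari, Mourrat and Parisi [6] show that $|f_d-f_{SK}|=O(\sqrt{\log d/d})$ at fixed temperature, which quantifies an earlier convergence theorem cited there. They also show that the difference is at least of order $1/d$ above the SK critical temperature. We know of no published proof of the cluster bounds, or of a strict gap in every dimension below that temperature.

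An older source of bounds is constrained annealing [7–9]. There the disorder is annealed while some of its empirical averages are held fixed. This method is sensitive to the dimension, but it does not include replica symmetry breaking.

We combine the two methods and obtain bounds stronger than those of [1]. The observation is that, in zero field, annealing the bonds between clusters at a small replica number $n$ costs only $O(n^2)$. Constraining the variance of the annealed bonds then gains a term of order $n$.

In section 2 we define the clusters and carry out the constrained annealing.

In section 3 we prove the inequality that replaces the continuation in $n$.

In section 4 we obtain the hierarchy (Theorem 1), its monotone convergence (Theorem 2), and the strict improvement over [1] (Theorem 3).

In section 5 we treat one-spin clusters. We prove the $D^{-5/4}$ gap (Theorem 4) and a closed formula bounding the ground-state energy.

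In section 6 we discuss what remains open. Two estimates are proved in the appendices.

## 2. The replica approach at positive replica number

We place $N$ Ising spins on a $d$-dimensional torus, with
$$
H=-\frac1{\sqrt{2d}}\sum_{(i,j)}J_{ij}\sigma_i\sigma_j,\qquad Z=\sum_\sigma e^{-\beta H},\qquad p_d=-\beta f_d=\lim_{N\to\infty}\frac1N\,\mathbb E\log Z .
$$
The $J_{ij}$ are independent, identically distributed, symmetric and integrable. The limit exists [11] and does not depend on the boundary conditions. An upper bound on the pressure $p_d$ is a lower bound on $f_d$.

Let $\rho$ be the law of $\beta J_{ij}/\sqrt{2d}$, and let $\mathcal N_s$ be the centred normal law of variance $s$. The *Gaussian case* is $\rho=\mathcal N_t$ with $t=\beta^2/2d$. We call $\rho$ *unimodal* if it is a mixture of uniform laws on symmetric intervals, as the Gaussian is.

Tile the lattice periodically by translates of a cluster $C$ of $n_\sigma$ sites. The sides of the torus are even multiples of the period. A bond is *internal* if it lies within a cluster and *cut* otherwise. We write $\mathbb E'$ and $\mathbb E''$ for the averages over internal and cut bonds. Let $b_i$ be the number of cut bonds at $i\in C$, so that there are $B=\frac12\sum_i b_i$ cut bonds per cluster.

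We call the tiling *symmetric* if there is a group of automorphisms of the graph $C$ with two properties:

- it preserves the numbers $b_i$;
- the two ends of each cut bond, translated back into $C$, lie in the same orbit.

Cubes of any side $L$, with their full symmetry group, are examples. So are the clusters with equivalent boundary spins treated in [1].

The starting point of [1] is the limit $n\to0$ of $n^{-1}\mathbb E'\log\mathbb E''Z^n$. We keep $n\in(0,1)$ fixed. The average $\mathbb E''Z^n$ is then dominated by unusually large couplings, and we correct for this with a Morita weight [7]. Put $\phi_y(x)=(\cosh x+y\sinh x)^n$ and, for $s\ge0$,
$$
\kappa_n(s)=\frac1n\inf_{w}\left\{\log\sup_{|y|\le1}\frac{\int w\,\phi_y\,d\rho}{\int\phi_y\,d\mathcal N_s}-\int\log w\,d\rho\right\}.
$$
The infimum is over positive functions $w$ with $\log w\in L^1(\rho)$.

In the Gaussian case, the choice $w=d\mathcal N_s/d\mathcal N_t$ gives
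$$
\kappa_n(s)\le\frac1{2n}\Big(\frac ts-1+\log\frac st\Big),\qquad s>0. \tag{2.1}
$$
For any $\rho$, the choice $w=\cosh^{-n}$ and Jensen's inequality give
$$
\kappa_n(0)\le\int\log\cosh x\,d\rho(x). \tag{2.2}
$$

**Lemma 1.** *Let $Z$ depend on $b$ couplings, and have the form $Z_0(\cosh x+y\sinh x)$ in each single coupling $x$, where $Z_0>0$ and $|y|\le1$ depend on the others. Let $G$ be $Z^n$, or an average of such powers. Then*
$$
\frac1n\int\log G\,d\rho^{\otimes b}\le\frac1n\log\int G\,d\mathcal N_s^{\otimes b}+b\,\kappa_n(s).
$$

*Proof.* By Jensen's inequality,
$$
\int\log G\,d\rho^{\otimes b}\le\log\int G\prod_e w(x_e)\,d\rho^{\otimes b}-b\int\log w\,d\rho .
$$
Replace the measures $w\,d\rho$ by $d\mathcal N_s$ one at a time. Each replacement costs at most the supremum over $y$ in the definition of $\kappa_n$. Then optimize over $w$. ∎

Every Ising partition function has the required form.

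## 3. The variational approach

Fix levels $0=m_0<m_1<\dots<m_k<m_{k+1}=1$. Consider a finite set of spins with some independent quenched couplings $K_{ij}$. For each set $S$ of one or two sites, write $\sigma_S=\prod_{i\in S}\sigma_i$. For $0\le l\le k$, let $g_{S,l}$ be independent centred Gaussian variables of variances $v_{S,l}\ge0$. Define
$$
X_k=\log\sum_\sigma\exp\Big(\sum K_{ij}\sigma_i\sigma_j+\sum_{S,l}g_{S,l}\,\sigma_S\Big),\qquad
X_{l-1}=\frac1{m_l}\log\mathbb E_l\,e^{m_lX_l},\qquad \Psi(v)=\mathbb EX_0 .
$$
Here $\mathbb E_l$ averages the variables of level $l$. Inserting a level with zero variances changes nothing.

Let $W_l=e^{m_l(X_l-X_{l-1})}$. Let $M_{S,l}$ be the derivative of $X_l$ with respect to the coefficient of $\sigma_S$. Then $M_{S,l-1}=\mathbb E_l[W_lM_{S,l}]$ and $|M_{S,l}|\le1$. The *overlaps*
$$
r_{S,l}=\mathbb E\big[W_1\cdots W_l\,M_{S,l}^2\big]
$$
therefore lie in $[0,1]$ and are nondecreasing in $l$. We write $r_S(u)=r_{S,l}$ for $m_l\le u<m_{l+1}$.

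Guerra's differentiation formula [2] reads
$$
\frac{\partial\Psi}{\partial v_{S,l}}=\frac12\Big(1-\int_{m_l}^1r_S(u)\,du\Big). \tag{3.1}
$$
To check it, let primes denote derivatives in the coefficient of $\sigma_S$. Gaussian integration by parts gives $\frac12\mathbb E[W_1\cdots W_l(X_l''+m_lM_{S,l}^2)]$ for the left side. Differentiating the recursion twice gives
$$
\mathbb E[W_1\cdots W_lX_l'']=1-r_{S,k}+\sum_{j>l}m_j(r_{S,j}-r_{S,j-1}),
$$
and (3.1) follows by summation by parts.

The next lemma extends the concavity theorem of [4] to several levels. The idea of conditioning on two replicas and using gauge symmetry is taken from that work. Related versions with auxiliary fields appear in [5,10].

**Lemma 2.** *If the quenched couplings are symmetric, unimodal and integrable, then $\Psi$ is concave in $v$.*

*Proof.* We first treat a finite set $\Omega$. Let $Y\in\mathbb R^\Omega$ be an integrable random vector with a log-concave law. Let $G_\theta$ be an independent centred Gaussian vector with covariance $\Sigma+\theta\Delta$, $0\le\theta\le1$. Suppose that any two points of $\Omega$ are exchanged by a permutation preserving $\Sigma$, $\Delta$ and the law of $Y$.

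Put $F(h)=\log\sum_xe^{h_x}$ and $\pi_x=e^{h_x-F}$. Then
$$
\nabla^2F=\frac12\sum_{x,y}\pi_x\pi_y\,(e_x-e_y)(e_x-e_y)^{T}.
$$
Gaussian integration by parts, applied twice, gives
$$
\frac{d^2}{d\theta^2}\,\mathbb EF(Y+G_\theta)=\frac14\sum_{a,b,c,e}\Delta_{ab}\Delta_{ce}\,\mathbb E\,\partial_a\partial_b\partial_c\partial_eF=\frac18\sum_{x,y}\Theta_{xy}''(0),
$$
where
$$
\Theta_{xy}(\varepsilon)=\mathbb E\,(\pi_x\pi_y)\big(Y+G_\theta+\varepsilon\Delta(e_x-e_y)\big).
$$
The function $\pi_x\pi_y=e^{h_x+h_y-2F}$ is log-concave, so $\Theta_{xy}$ is log-concave by Prékopa's theorem [12]. The permutation exchanging $x$ and $y$ preserves $\pi_x\pi_y$ and reverses $\Delta(e_x-e_y)$, so $\Theta_{xy}$ is even. Hence $\Theta_{xy}''(0)\le0$, and $\mathbb EF(Y+G_\theta)$ is concave in $\theta$.

We now represent $\Psi$ by a Ruelle cascade on the tree with leaves $\alpha\in\mathbb N^k$. The children of each node of depth $l-1$ carry the points of an independent Poisson process of intensity $m_le^{-m_lx}dx$, in decreasing order. Each node of depth $l$ also carries an independent copy of the Gaussian variables of level $l$. Let $\omega_\alpha$ be the exponential of the sum of the points on the path to $\alpha$. Let $Z_\alpha$ be $e^{X_k}$ evaluated with the Gaussian variables on that path.

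We use the standard invariance property [13, section 2.3]. Conditionally on the quenched couplings and the variables of level zero,
$$
\sum_\alpha\omega_\alpha Z_\alpha\ \overset{\text{law}}{=}\ e^{X_0}\sum_\alpha\omega_\alpha . \tag{3.2}
$$
The sum $\sum_\alpha\omega_\alpha$ has an integrable logarithm and finite moments of positive order less than $m_1$. Thus $\Psi$ equals $\mathbb E\log\sum_\alpha\omega_\alpha Z_\alpha$ up to a constant.

Keep only the first $R$ children of each node, and relabel them in random order. Their points have a density proportional to
$$
\exp\Big(-m_l\sum_{j\le R}x_j-e^{-m_l\min_jx_j}\Big),
$$
which is symmetric and log-concave. Since concavity is preserved under mixtures, we may also assume that each $K_{ij}$ is uniform on a symmetric interval.

Take $\Omega$ to be the set of pairs $(\sigma,\alpha)$, and $Y(\sigma,\alpha)=\sum K_{ij}\sigma_i\sigma_j+\log\omega_\alpha$. The law of $Y$ is log-concave. Two points $(\sigma,\alpha)$ and $(\sigma',\alpha')$ are exchanged by multiplying the spins by $\sigma\sigma'$ and applying a tree automorphism that exchanges $\alpha$ and $\alpha'$. This map preserves the law of $Y$ and the Gaussian covariance, which is linear in $v$.

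The truncated free energy is therefore concave in $v$. Letting $R\to\infty$ and using monotone convergence proves the lemma. ∎

Now take any finite graph partitioned into clusters, with quenched unimodal internal bonds. Give each boundary site a *trial path*
$$
0\le q_{i,0}\le\dots\le q_{i,k}\le1,\qquad q_i(u)=q_{i,l}\quad\text{for }m_l\le u<m_{l+1},
$$
and set $q_{i,-1}=0$. Suppose that all paths vanish on $[0,n)$, where $n=m_\nu$ is one of the levels and may be zero. We compare two models.

- In $v^1$, each cut bond is Gaussian with variance $s$, at level $\nu$. Thus $\Psi(v^1)=n^{-1}\mathbb E'\log\mathbb E''Z^n$, or $\mathbb E\log Z$ if $n=0$.
- In $v^0$, the cut bonds are absent. Site $i$ receives at level $l$ a field of variance $s\sum_j(q_{j,l}-q_{j,l-1})$, summed over its cut neighbours $j$.

**Proposition 3.** *Let $r_i$ be the one-site overlaps in the model $v^0$. Then*
$$
\Psi(v^1)\le\Psi(v^0)+\frac s2\sum_{(i,j)\ \mathrm{cut}}\Big[1-q_{i,k}-q_{j,k}+\int_0^1q_iq_j\,du-\int_n^1(r_i-q_i)(r_j-q_j)\,du\Big]. \tag{3.3}
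$$
*The inequality remains true if the same additional fields, at any levels, are put in both models.*

*Proof.* Lemma 2 gives $\Psi(v^1)\le\Psi(v^0)+\nabla\Psi(v^0)\cdot(v^1-v^0)$. In $v^0$ the clusters are independent. The weights $W_l$ therefore factorize, and $r_{\{i,j\}}=r_ir_j$ on each cut bond.

By (3.1), adding the bond contributes $\frac s2(1-\int_n^1r_ir_j)$. Removing its two fields contributes
$$
-\frac s2\Big(q_{i,k}+q_{j,k}-\int_n^1(q_ir_j+q_jr_i)\Big).
$$
The sum of the two is the term in (3.3). ∎

## 4. Replica symmetry breaking and the hierarchy of bounds

Fix a symmetric tiling. Let $\mathcal Q_n$ be the set of trial paths, with any finite number of levels, that are constant on orbits and vanish on $[0,n)$. Let $\Psi_C(s,q)$ be the functional $\Psi$ of one cluster, with its internal bonds quenched and with fields of variance $s\,b_i(q_{i,l}-q_{i,l-1})$ at level $l$. Set
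$$
\mathcal P_C(s,q)=\Psi_C(s,q)+\frac s4\sum_ib_i\Big(1-2q_{i,k}+\int_0^1q_i^2\,du\Big). \tag{4.1}
$$
For equivalent boundary spins, $-\mathcal P_C(t,q)/\beta n_\sigma$ is the $k$-step functional of section 4 of [1]. Define
$$
P_C=\frac1{n_\sigma}\inf_{q\in\mathcal Q_0}\mathcal P_C(t,q),\qquad
P_C^*=\frac1{n_\sigma}\inf_{0<n<1,\ s\ge0,\ q\in\mathcal Q_n}\big[\mathcal P_C(s,q)+B\,\kappa_n(s)\big].
$$
The first quantity is the bound proposed in [1] for Gaussian couplings. The second is the new bound.

**Theorem 1.** *For every symmetric tiling and every symmetric, integrable, unimodal $\rho$,*
$$
p_d\le P_C^* .
$$
*For one-spin clusters unimodality is not needed, so $\pm J$ couplings are included. In the Gaussian case one also has $p_d\le P_C$.*

*Proof.* Fix $n$, $s$ and $q$. Conditionally on the internal bonds, Lemma 1 gives
$$
\mathbb E\log Z\le\Psi(v^1)+\frac N{n_\sigma}B\,\kappa_n(s).
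$$
By the symmetry of the tiling, $q_i=q_j$ and $r_i=r_j$ on every cut bond. The last integral in (3.3) is then nonnegative, so
$$
\Psi(v^1)\le\frac N{n_\sigma}\,\mathcal P_C(s,q). \tag{4.2}
$$
This proves the first bound. Unimodality was used only for internal bonds, and one-spin clusters have none. The last statement is (4.2) with $n=0$ and $s=t$. ∎

For a tiling that is not symmetric, the last integral in (3.3) still vanishes when $q_i=r_i$. In the Gaussian case, every such self-consistent point of the functional in the appendix of [1] is therefore a valid bound.

Write $P_L^*$ and $P_L$ for the bounds given by cubes of side $L$.

**Theorem 2.** *Let $\rho$ be symmetric, integrable and unimodal. For all integers $j,L\ge1$,*
$$
P^*_{jL}\le P^*_L,\qquad 0\le P^*_L-p_d\le\frac dL\int\log\cosh x\,d\rho(x).
$$
*In the Gaussian case one also has $P_{jL}\le P_L$.*

*Proof.* Fix $n=m_\nu$, $s$ and $q$ for the small cube. Divide the large cube into $j^d$ small ones. Give each of its boundary sites the path belonging to its position in its small cube. This is an admissible trial for the large cube.

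Its functional $\Psi_C$ is $n^{-1}\mathbb E\log G$ with $G=\mathbb E_\nu e^{nX_\nu}$. Apply (3.2) to the levels above $\nu$. It shows that $G$ is a constant multiple of an average of powers $(\sum_\alpha\omega_\alpha Z_\alpha)^n$. Lemma 1 therefore applies to the $j^dB_L-B_{jL}$ bonds separating the small cubes.

Next apply Proposition 3 to these bonds, keeping the outer fields in both models. In $v^0$ each small cube has exactly its own trial fields, so again $r_i=r_j$ across each separating bond. We obtain
$$
\mathcal P_{jL}(s,q)+B_{jL}\,\kappa_n(s)\le j^d\big[\mathcal P_L(s,q)+B_L\,\kappa_n(s)\big].
$$
This proves that $P^*_{jL}\le P^*_L$. For $P_L$, take $n=0$ and $s=t$ and omit Lemma 1.

For the error bound, take $s=0$ and use (2.2) with $B/n_\sigma=d/L$. Then $\mathcal P_C=\mathbb E\log Z_C$, the pressure of a free cube. This is at most $n_\sigma p_d$, because adding centred bonds raises $\mathbb E\log Z$ by Jensen's inequality. ∎

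From now on the couplings are Gaussian. To compare $P_C^*$ with $P_C$, we estimate the gain from lowering $s$ and the cost of restricting to $\mathcal Q_n$.

**Lemma 4.** *Put $a=\sum_i\sqrt{b_i/2\pi}$. Let $0<n<1$, $q\in\mathcal Q_n$, $A\ge\mathcal P_C(t,q)$ and $g=a^2t/4A$. If $ng\le B$, then for some $s<t$,*
$$
\mathcal P_C(s,q)+B\,\kappa_n(s)\le\mathcal P_C(t,q)-\frac{ng^2}{4B}.
$$

*Proof.* We first show that $\mathcal P_C(s,q)\ge a\sqrt s$ for all $s$. By (4.2) with $n=0$, it suffices to bound from below the quenched pressure of the lattice with cut bonds of variance $s$.

Set the odd spins to $+1$, and align each even spin with the sum of its cut couplings. The internal bonds contribute zero on average, and an even site $i$ contributes $\sqrt{2sb_i/\pi}$. Exchanging the two sublattices and averaging gives $a\sqrt s$ per cluster.

In particular $s_1=4A^2/a^2$ exceeds $t$, and $\mathcal P_C(s_1,q)\ge2A$. The chord of $\mathcal P_C(\cdot,q)$ from $t$ to $s_1$ thus has slope at least $A/s_1=g/t$. This function is concave by Lemma 2, so
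$$
\mathcal P_C((1-\varepsilon)t,q)\le\mathcal P_C(t,q)-\varepsilon g .
$$
For $\varepsilon\le\frac12$, (2.1) gives $\kappa_n((1-\varepsilon)t)\le\varepsilon^2/n$. Take $\varepsilon=ng/2B$. ∎

**Lemma 5.** *Put $\Lambda=\sqrt{2tB}$. There is an absolute constant $c_0$ such that, for $0<n<1$ with $n\Lambda\le1$,*
$$
\inf_{q\in\mathcal Q_n}\mathcal P_C(t,q)\le n_\sigma P_C+c_0\,n^2\Lambda^3 .
$$

The proof is in Appendix A.

**Theorem 3.** *For Gaussian couplings and every symmetric tiling, there is $c=c(d,C)>0$ such that for all $\beta>0$,*
$$
p_d\le P_C^*\le P_C-c\,\frac{\beta^5}{(1+\beta)^4}.
$$
*The bound on $f_d$ thus improves that of [1] by at least $c\,\beta^4/(1+\beta)^4$, which stays positive at zero temperature.*

*Proof.* The constants below depend only on $d$ and $C$. Take $n=\eta\sqrt t/(1+\sqrt t)^2$ with $\eta$ small. Lemma 5 gives $q\in\mathcal Q_n$ with
$$
\mathcal P_C(t,q)\le n_\sigma P_C+c_1n^2t^{3/2}.
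$$
The trial $q\equiv1$ shows that $n_\sigma P_C\le c_2(1+\sqrt t)$. We may therefore take $A=c_3(1+\sqrt t)$ in Lemma 4, which gives $g=c_4t/(1+\sqrt t)$.

The conditions $n\Lambda\le1$ and $ng\le B$ hold for small $\eta$, uniformly in $t$. Hence
$$
n_\sigma(P_C-P_C^*)\ge(c_5\eta-c_1\eta^2)\,\frac{t^{5/2}}{(1+\sqrt t)^4}.
$$
Fix $\eta$ small enough that the bracket is positive. ∎

## 5. An application to one-spin clusters

Let $G$ be any finite $D$-regular graph with $N$ vertices and Gaussian couplings of variance $1/D$. Put $f_G=-(\beta N)^{-1}\mathbb E\log Z$. At $\beta=\infty$, let $f_G$ be the mean ground-state energy per spin. The proof of Theorem 1 applies to $G$ with $n_\sigma=1$, $B=D/2$ and $t=\beta^2/D$. The functional (4.1) depends on $D$ and $s$ only through $Ds$, so Lemma 4 applies as well.

Set $\gamma(\theta)=\beta\,|\{u:q(u)\le\theta\}|$ for $0\le\theta<1$. Then $\mathcal P_C(t,q)/\beta$ is the Parisi functional
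$$
\mathcal F(\gamma)=\Phi(0,0)-\frac12\int_0^1\theta\gamma(\theta)\,d\theta,
$$
where
$$
\Phi_\theta+\tfrac12\big(\Phi_{xx}+\gamma\Phi_x^2\big)=0,\qquad \Phi(1,x)=\beta^{-1}\log2\cosh\beta x .
$$
At $\beta=\infty$ the terminal value is $|x|$. The minimum of $\mathcal F$ over nondecreasing integrable $\gamma$ with values in $[0,\beta]$ is $-f_{SK}$ [3,18]. The condition $q\in\mathcal Q_n$ becomes $\gamma\ge\mu$, where $\mu=\beta n$.

For a single spin, the cost in Lemma 5 is of fifth order.

**Lemma 6.** *For each $\beta\in(0,\infty]$ there is $c_1>0$ such that $\inf_{\gamma\ge\mu}\mathcal F(\gamma)\le-f_{SK}+c_1\mu^5$ for all small $\mu$.*

This law was predicted by Kondor [14] and has been established in studies of SK large deviations [15,16]. Appendix B gives a proof of the form we need.

**Theorem 4.** *For each $\beta\in(0,\infty]$ there is $c(\beta)>0$ such that, for every $D\ge1$ and every $D$-regular graph,*
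$$
f_G\ge f_{SK}+c(\beta)\,D^{-5/4}.
$$
*In particular, $f_d\ge f_{SK}+c(\beta)(2d)^{-5/4}$ in every dimension.*

*Proof.* By Lemma 6 and the $L^1$-continuity of $\mathcal F$, there is a step function $\gamma\ge\mu$ with $\mathcal F(\gamma)\le-f_{SK}+2c_1\mu^5$. Put $A_0=|f_{SK}|+1$.

For finite $\beta$, apply Lemma 4 with $A=\beta A_0$. Since $a^2t=\beta^2/2\pi$, we have $g=\beta/8\pi A_0$, and $ng\le B$ for small $\mu$. Theorem 1 then gives
$$
f_G\ge f_{SK}-2c_1\mu^5+\frac{\mu}{128\pi^2A_0^2\,D}.
$$
For $\beta=\infty$, use the same step function at large finite $\beta$ and pass to the limit. The terminal values differ by at most $\beta^{-1}\log2$, so the same inequality results. Finally take $\mu=\eta D^{-1/4}$ with $\eta$ small. ∎

The simplest trial already gives a useful closed formula. Take $q=\mathbf 1_{[n,1)}$, $s=\lambda t$ and $n=\sqrt{2/\lambda}\,/\beta$, for $\lambda>0$. With $z$ standard normal,
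$$
\mathcal P_C(s,q)=\frac1n\log\mathbb E\big(2\cosh\beta\sqrt\lambda\,z\big)^n-\frac{\lambda\beta^2n}4 .
$$
Let $\beta\to\infty$, and use (2.1) and $\mathbb Ee^{\sqrt2|z|}=e\,(1+\operatorname{erf}1)$. The ground-state energy per spin $\epsilon_d=\sqrt{2d}\,f_d(\infty)$, for couplings of unit variance, then satisfies
$$
\epsilon_d\ge-\sqrt{d\lambda}\,\Big[\log(1+\operatorname{erf}1)+\frac12+\frac d2\Big(\frac1\lambda-1+\log\lambda\Big)\Big]. \tag{5.1}
$$
Here $\log(1+\operatorname{erf}1)=0.61123\ldots$. The table compares (5.1) with the SK bound, which is approximately $-0.7632\sqrt{2d}$.

| $d$ | SK bound | Bound (5.1) | $\lambda$ | Published estimate |
|---|---|---|---|---|
| 2 | $-1.526$ | $-1.389$ | $0.6$ | $-1.315$ [20] |
| 3 | $-1.869$ | $-1.767$ | $0.7$ | $-1.70$ [21] |
| 4 | $-2.159$ | $-2.083$ | $0.75$ | |

The entries for (5.1) are direct evaluations of the formula, rounded down. In two and three dimensions, they remove about 60% of the distance between the SK bound and the numerical estimates.

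## 6. Conclusions

Concavity in the variances supplies the inequality that [1] obtained by continuation in $n$. It holds at every replica number in $[0,1)$, and this allows the bonds between clusters to be annealed under a constraint. The resulting bound uses the same one-cluster functional as [1], with a smaller variance on the cut bonds and an explicit entropy cost. It is strictly stronger for every symmetric tiling.

Several questions remain. The exponent $5/4$ is not expected to be optimal, since the expansion of [22] suggests a gap of order $1/d$. The constant in Theorem 3 depends on the cluster, and we have not shown that the improvement is of order $1/L$ for large cubes. Larger clusters with $\pm J$ internal bonds are not covered, because Lemma 2 relies on log-concavity.

## Appendix A. Proof of Lemma 5

We suppress the argument $t$. Let $q\in\mathcal Q_0$ be within $\delta$ of the infimum, and let $r$ be its overlaps. The family $r$ is itself a trial in $\mathcal Q_0$. Lemma 2 and (3.1) give
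$$
\Psi_C(r)\le\Psi_C(q)+\frac t2\sum_ib_i\Big[r_{i,k}-q_{i,k}-\int_0^1(r_i-q_i)r_i\Big].
$$
Inserting this in (4.1), we find
$$
\frac t4\sum_ib_i\int_0^1(r_i-q_i)^2\le\mathcal P_C(q)-\mathcal P_C(r)\le\delta. \tag{A.1}
$$

Insert $n=m_\nu$ among the levels and put $q'=q\,\mathbf 1_{[n,1)}\in\mathcal Q_n$. Until the last step we condition on the internal bonds. All implied constants are absolute.

Each $X_l$ is an even function of the fields accumulated up to level $l$, by spin-flip symmetry. Its partial derivatives are the $M_{i,l}$, which are bounded by one. It is therefore $\Lambda_l$-Lipschitz in the standardized variables of level $l$, where
$$
\Lambda_l^2=t\sum_ib_i(q_{i,l}-q_{i,l-1}),\qquad\sum_l\Lambda_l^2\le\Lambda^2 .
$$

If $f$ is an $\ell$-Lipschitz function of standard normal variables and $m\ell\le1$, Gaussian concentration gives
$$
0\le\frac1m\log\mathbb Ee^{mf}-\mathbb Ef=\frac m2\operatorname{Var}f+O(m^2\ell^3). \tag{A.2}
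$$
The difference in (A.2) is also at most $m\ell^2/2$.

Put $D_l=X_l-\mathbb E_lX_l$. These are orthogonal martingale differences, with $\sum_l\mathbb ED_l^2\le\Lambda^2$. For $l\le\nu$, (A.2) shows that $X_l-\mathbb EX_0$ differs from $\sum_{j\le l}D_j$ by at most $n\Lambda^2/2$. Hence
$$
\operatorname{Var}X_l=\sum_{j\le l}\mathbb ED_j^2+O(n\Lambda^3).
$$
Since $\sum_l\Lambda_l^3\le\Lambda^3$, (A.2) also gives
$$
\mathbb EX_0=\mathbb EX_\nu+\frac12\sum_{l\le\nu}m_l\,\mathbb ED_l^2+O(n^2\Lambda^3),
$$
$$
\frac1n\log\mathbb Ee^{nX_\nu}=\mathbb EX_\nu+\frac n2\sum_{l\le\nu}\mathbb ED_l^2+O(n^2\Lambda^3).
$$
The left sides are the conditional values of $\Psi_C(q)$ and $\Psi_C(q')$. Subtracting the first from the second and summing by parts gives
$$
\frac12\sum_{l<\nu}(m_{l+1}-m_l)\operatorname{Var}X_l+O(n^2\Lambda^3). \tag{A.3}
$$

An even function has no Hermite component of degree one. The Gaussian Poincaré inequality therefore improves by a factor of two:
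$$
\operatorname{Var}X_l\le\frac t2\sum_ib_i\,q_{i,l}\,\mathbb EM_{i,l}^2 .
$$
By the logarithmic Sobolev inequality and the chain rule, the density $W_1\cdots W_l$ has relative entropy at most $n^2\Lambda^2/2$. Pinsker's inequality then gives
$$
\mathbb EM_{i,l}^2\le\mathbb E[W_1\cdots W_lM_{i,l}^2]+O(n\Lambda).
$$

Insert these bounds in (A.3), average over the internal bonds, and add the change in the second term of (4.1). The result is
$$
\mathcal P_C(q')-\mathcal P_C(q)\le\frac t4\sum_ib_i\int_0^nq_i(r_i-q_i)\,du+O(n^2\Lambda^3).
$$
By (A.1), the first term on the right tends to zero with $\delta$. ∎

## Appendix B. Proof of Lemma 6

We use the following facts, from [17] for finite $\beta$ and from [18] and [19, section 2] for $\beta=\infty$.

- The functional $\mathcal F$ is $L^1$-Lipschitz and has a right-continuous minimizer $\gamma\not\equiv0$.
- The solution $\Phi$ is even and convex in $x$, with $|\Phi_x|\le1$. Its $x$-derivatives are continuous and bounded on $[0,\theta_1]\times\mathbb R$ for every $\theta_1<1$.
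- Let $\xi$ be a Brownian motion, and let $dY=\gamma\Phi_x(\theta,Y)\,d\theta+d\xi$ with $Y_0=0$. At each point $\tau$ of the support of $d\gamma$,
$$
\mathbb E\,\Phi_x(\tau,Y_\tau)^2=\tau,\qquad\mathbb E\,\Phi_{xx}(\tau,Y_\tau)^2\le1. \tag{B.1}
$$

Fix $\theta_1<\theta_2<1$ with $\gamma(\theta_1)>0$. The constants below may depend on $\beta$, $\theta_1$ and $\theta_2$, but not on $\mu$.

*A lower bound on the third derivative.* The odd function $V=-\Phi_{xxx}$ solves
$$
V_\theta+\tfrac12V_{xx}+\gamma\Phi_xV_x+3\gamma\Phi_{xx}V=0.
$$
For finite $\beta$, its terminal value is nonnegative on $x\ge0$. The Feynman–Kac formula with killing at zero gives $V\ge0$ there at all times. Concavity of $\Phi_x$ on $x\ge0$ passes to $\beta=\infty$ by approximation.

Since $\Phi(\theta_2,x)=|x|+O(1)$ is not a quadratic polynomial, $V(\theta_2,\cdot)\ge c$ on some interval $I\subset(0,\infty)$. As $\gamma\Phi_{xx}\ge0$, the value $V(\theta,x)$ is at least $c$ times the probability that the diffusion started from $x$ at time $\theta$ stays positive and lies in $I$ at time $\theta_2$.

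On the positive half-line the drift lies in $[0,\gamma(\theta_2)]$. Let $\theta\le\theta_1$ and $0\le x\le1$. By comparison with Brownian motion, the diffusion reaches $1$ before $0$ within time $(\theta_2-\theta_1)/2$ with probability at least $c'x$. By Girsanov's theorem, it then stays positive and ends in $I$ with probability bounded below. With a new constant $c$, we conclude that
$$
-x\,\Phi_{xxx}(\theta,x)\ge c\,x^2\,\mathbf 1_{|x|\le1},\qquad\theta\le\theta_1,\ x\in\mathbb R. \tag{B.2}
$$

*Comparison with the heat flow.* Let $\mu<\min(1,\gamma(\theta_1))$ and $\tau=\inf\{\theta:\gamma(\theta)\ge\mu\}$. If $\tau=0$, then $\gamma\ge\mu$ and there is nothing to prove. Otherwise $\tau\le\theta_1$ belongs to the support of $d\gamma$.

Let $\tilde\gamma=\max(\gamma,\mu)$, with solution $\tilde\Phi$. It agrees with $\Phi$ after time $\tau$. Before that time, the Cole–Hopf formula shows that $\tilde\Phi_{xx}$ is bounded uniformly in $\mu$. Put $f=\Phi_x(\tau,\cdot)$ and $f_\theta(x)=\mathbb Ef(x+\xi_{\tau-\theta})$.

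Let $\hat\Phi$ be either $\Phi$ or $\tilde\Phi$. Since $\hat\Phi_x\hat\Phi_{xx}=O(|x|)$, Duhamel's formula gives, for $\theta\le\tau$,
$$
\hat\Phi_x(\theta,x)=f_\theta(x)+O\big(\mu\tau(|x|+\sqrt\tau)\big).
$$
Any diffusion $\hat Y$ driven by $\xi$ from zero, with drift $O(\mu|x|)$, satisfies $\|\hat Y_\theta-\xi_\theta\|_2=O(\mu\tau^{3/2})$. Both $\hat\Phi_x(\theta,\hat Y_\theta)$ and $f_\theta(\xi_\theta)$ have $L^2$ norm $O(\sqrt\tau)$. Therefore
$$
\mathbb E\,\hat\Phi_x(\theta,\hat Y_\theta)^2=\mathbb Ef_\theta(\xi_\theta)^2+O(\mu\tau^2). \tag{B.3}
$$
With (B.1), these estimates yield
$$
\mathbb Ef(\xi_\tau)^2=\tau+O(\mu\tau^2),\qquad\mathbb Ef'(\xi_\tau)^2\le1+O(\mu\tau).
$$

*The bound on $\tau$.* Let $a_j$ be the coefficients of $f(\xi_\tau)$ in the orthonormal Hermite basis. Only odd $j$ occur, and
$$
2a_3^2\le\sum_j(j-1)a_j^2=\tau\,\mathbb Ef'(\xi_\tau)^2-\mathbb Ef(\xi_\tau)^2=O(\mu\tau^2).
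$$
On the other hand, $a_3=\sqrt{\tau/6}\;\mathbb E[\xi_\tau f''(\xi_\tau)]$, so (B.2) gives $|a_3|\ge c'\tau^{3/2}$. Hence $\tau=O(\mu)$.

*The cost.* Subtract the equations for $\tilde\Phi$ and $\Phi$ and apply Itô's formula. With $\hat Y$ the diffusion of drift $\frac\gamma2(\Phi_x+\tilde\Phi_x)$,
$$
\mathcal F(\tilde\gamma)-\mathcal F(\gamma)=\frac12\int_0^\tau(\mu-\gamma)\Big(\mathbb E\,\tilde\Phi_x(\theta,\hat Y_\theta)^2-\theta\Big)d\theta .
$$
The Hermite expansion gives
$$
\mathbb Ef_\theta(\xi_\theta)^2=\sum_ja_j^2(\theta/\tau)^j\le\frac\theta\tau\,\mathbb Ef(\xi_\tau)^2\le\theta+O(\mu\tau^2).
$$
By (B.3), the cost is at most $O(\mu^2\tau^3)=O(\mu^5)$. ∎
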